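\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fall}[1]{#1^{\underline n}}

\begin{document}
\title{Estimates on the number of positive lattice points in a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of positive integer solutions of $x_1/a_1+\dots+x_n/a_n\le1$ arises in number theory and in singularity theory. We bound it by a product of $n$ linear forms which is exact when the $a_i$ are the same integer. The proof resembles a method that Ambrus and Gárgyán developed for the Laplace--Pólya integral: a rational bound on a decay ratio is carried from one dimension to the next by a recursion. As a consequence, we prove Yau's number-theoretic conjecture in every dimension. We also prove Yau's geometric conjecture, the sharp form of Durfee's inequality for weighted homogeneous singularities, and the modified Granville--Lin--Yau conjecture.
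\end{abstract}
\maketitle

\section{Introduction}

Our object of study is the counting function
\[
N_\om(t):=\#\{x\in\Z_{>0}^n:\ \om_1x_1+\dots+\om_nx_n\le t\},
\]
where $n\geq3$ and the \emph{weights} $0<\om_1\le\dots\le\om_n$ are real. Throughout the paper,
\[
a_i:=\frac1{\om_i},\qquad \sigma_j:=\om_1+\dots+\om_j,\qquad P:=N_\om(1),\qquad \mu:=\prod_{i=1}^n(a_i-1),
\]
with $\sigma_0=0$. We write $\fall{t}=t(t-1)\cdots(t-n+1)$ and
\[
p(t):=(t-1)^n-\fall{t}.
\]

\subsection{Historical background}

Polynomial estimates for lattice points in such simplices go back at least to Lehmer~\cite{Leh}. When the weights are the logarithms of the first $n$ primes, they become estimates for smooth numbers.

Much of the later interest comes from singularities. Let $f$ be a polynomial in $n$ complex variables with an isolated critical point at the origin. Assume that $f$ is \emph{weighted homogeneous}, that is, all of its monomials $z^b$ satisfy $\langle\om,b\rangle=1$. Milnor and Orlik~\cite{MO} showed that the Milnor number of $f$ equals $\mu$. By Merle and Teissier~\cite{MT}, the geometric genus of the singularity is
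\begin{equation}\label{eq:pg}
p_g=P.
\end{equation}
Durfee~\cite{Dur} conjectured that $6p_g\le\mu$ for isolated hypersurface singularities with $n=3$, and the analogue in $n$ variables reads $n!\,p_g\le\mu$. The constant is a value of the Laplace--Pólya integral
\[
J_n(r)=\frac1\pi\int_{-\infty}^\infty\Big(\frac{\sin u}{u}\Big)^n\cos(ru)\,\mathrm du,
\]
namely $1/n!=J_{n+1}(n-1)$. This agrees with K.~Saito's comparison~\cite{Sai} of the spectrum of a singularity with a sum of $n$ uniform random variables. In the weighted homogeneous case, the inequality $n!\,p_g\le\mu$ was proved for all $n$ by Yau and Zhang~\cite{YZh}.

That inequality is not exact for homogeneous polynomials: in degree $\nu$ one has $\mu-n!\,p_g=p(\nu)$. \emph{Yau's geometric conjecture}, posed in 1995, asserts that
\begin{equation}\label{eq:geo}
n!\,p_g\le\mu-p(\nu)
\end{equation}
for every weighted homogeneous isolated singularity of multiplicity $\nu$, with equality only in the homogeneous case. It was confirmed for $n=3$ by Xu and Yau~\cite{XY2}, for $n=4$ by Lin and Yau~\cite{LY}, and for $n=5$ by Chen, Lin, Yau and Zuo~\cite{CLYZ}.

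Its counterpart for arbitrary real weights is \emph{Yau's number-theoretic conjecture}: if $P>0$, then
\begin{equation}\label{eq:nt}
n!\,P\le\mu-p(a_n),
\end{equation}
with equality only when the $a_i$ are the same integer. Following the work of Xu and Yau~\cite{XY1} on $n=3$, the cases $n=4,5,6$ were settled in \cite{LuYZ}, \cite{LLYZ} and \cite{LiYZ}. The same programme has been pursued in the next few dimensions, see e.g.~\cite{YYZ}. These proofs treat one dimension at a time. As far as we know, neither conjecture has been proved for general $n$.

A third estimate is due to Granville, Lin and Yau. Let $e_l$ be the elementary symmetric polynomials, define $s(n,j)$ by $\fall{t}=\sum_js(n,j)t^j$, and put
\[
F_\om(t):=t^n-\frac{n-1}2\,\sigma_nt^{n-1}+\om_n\sum_{l=1}^{n-2}\frac{s(n,n-1-l)}{\binom{n-1}l}\,e_l(\om_1,\dots,\om_{n-1})\,t^{n-1-l}.
\]
The sharp GLY conjecture stated that
\begin{equation}\label{eq:gly}
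n!\,P\le a_1\cdots a_n\,F_\om(1)
\end{equation}
whenever $a_n\ge n-1$. Wang and Yau~\cite{WY} found a counterexample for $n=7$. The \emph{modified GLY conjecture} asks for \eqref{eq:gly} when $a_n$ exceeds a threshold that depends only on $n$.

\subsection{Main results}

We start from the following estimate in dimension three.

\begin{theorem}[Xu and Yau~\cite{XY1}]\label{th:XY}
Let $n=3$ and $a_1\ge a_2\ge a_3\ge2$. Then
\[
6P\le(a_1-1)(a_2-1)(a_3-1)-(a_3-1),
\]
with equality if and only if $a_1=a_2=a_3$ is an integer.
\end{theorem}

The right-hand side factors as $(a_3-1)(a_1a_2-a_1-a_2)$. Our first result extends the factored form to every dimension.

\begin{theorem}\label{th:product}
Let $n\ge3$ and $t\ge\sigma_n$. Then
\begin{equation}\label{eq:product}
n!\,\om_1\cdots\om_n\,N_\om(t)\le U_\om(t),
\end{equation}
where
\[
U_\om(t):=(t-\sigma_{n-3}-\om_n)(t-\sigma_{n-1})\prod_{j=0}^{n-3}(t-\sigma_j).
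\]
\end{theorem}

The proof has a parallel in the work of Ambrus and Gárgyán~\cite{AG1,AG2}. They bound the decay ratio $J_n(r+2)/J_n(r)$ by explicit rational functions, which are passed from one dimension to the next by Thompson's recursion~\cite{Tho}
\[
2(n-1)J_n(r)=(n+r)J_{n-1}(r+1)+(n-r)J_{n-1}(r-1).
\]
For $r\ge n-2$ only one term survives, and the recursion relates the volume of a simplex to that of a facet. The lattice version of this relation is $n\binom tn=t\binom{t-1}{n-1}$.

For unequal weights, write $\om'=(\om_2,\dots,\om_n)$. The corresponding inequality $n\om_1N_\om(t)\le tN_{\om'}(t-\om_1)$ can fail; already in the plane it fails for $\om=(1,1.5)$ and $t=3.7$. We therefore impose the recursion on the majorant $U_\om$, and we bound its decay ratio by induction. That bound is precisely what is needed to compare $U_\om$ with $N_\om$. The induction is similar in form to that of \cite{AG1,AG2}.

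In Section~\ref{sec:nt} we deduce the number-theoretic conjecture.

\begin{theorem}\label{th:nt}
Let $n\ge3$ and $P>0$. Then \eqref{eq:nt} holds, with equality if and only if $a_1=\dots=a_n$ is an integer.
\end{theorem}

The multiplicity $\nu$ may exceed $a_n$, so \eqref{eq:geo} does not follow directly from \eqref{eq:nt}. The extra information needed is a relation between the small and the large weights of an isolated singularity, which we use in Section~\ref{sec:sing}. The case $n=3$ is the result of~\cite{XY2}.

\begin{theorem}\label{th:geo}
Let $f$ be a weighted homogeneous polynomial in $n\ge4$ variables with an isolated critical point of multiplicity $\nu$ at the origin. Then \eqref{eq:geo} holds. Equality occurs if and only if $f$ is homogeneous after a biholomorphic change of coordinates.
\end{theorem}

Section~\ref{sec:gly} settles the modified GLY conjecture by a separate argument. We make no attempt to optimise the threshold.

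\begin{theorem}\label{th:gly}
For every $n\ge3$ there is an integer $y(n)$ such that \eqref{eq:gly} holds whenever $a_n\ge y(n)$. In this range, equality occurs if and only if $a_1=\dots=a_n$ is an integer.
\end{theorem}

\section{The decay ratio and the product bound}\label{sec:ratio}

For $n\ge4$, the definition of $U_\om$ gives the recursion
\begin{equation}\label{eq:rec}
U_\om(t)=t\,U_{\om'}(t-\om_1).
\end{equation}
Every zero of $U_\om$ is at most $\sigma_n-\om_1$. Hence $U_\om$ is non-negative from that point on, and positive for $t\ge\sigma_n$.

\begin{proposition}\label{prop:ratio}
Let $n\ge3$, $t\ge\sigma_n$ and $0<h\le\om_1$. Then
\begin{equation}\label{eq:ratio}
0\le\frac{U_\om(t-h)}{U_\om(t)}\le1-\frac{nh}t.
\end{equation}
\end{proposition}

\begin{proof}
The lower bound was noted above. For $n=3$ we have $\om_3\ge h$ and $\om_1+\om_2\ge2h$, so the ratio equals
\[
\frac{t-h}t\Big(1-\frac h{t-\om_3}\Big)\Big(1-\frac h{t-\om_1-\om_2}\Big)
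\le\frac{t-h}t\cdot\frac{t-2h}{t-h}\cdot\frac{t-3h}{t-2h}=1-\frac{3h}t.
\]
Let $n\ge4$. Since $h\le\om_2$ and $t-\om_1\ge\om_2+\dots+\om_n$, the induction hypothesis applies to $\om'$ at $t-\om_1$. By \eqref{eq:rec},
\[
\frac{U_\om(t-h)}{U_\om(t)}\le\frac{t-h}t\Big(1-\frac{(n-1)h}{t-\om_1}\Big)
\le\frac{t-h}t\Big(1-\frac{(n-1)h}{t-h}\Big)=1-\frac{nh}t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
We use induction on $n$. For $n=3$ we have $U_\om(t)=t(t-\om_3)(t-\om_1-\om_2)$. If $t\ge2\om_3$, then \eqref{eq:product} is Theorem~\ref{th:XY} applied to the numbers $t/\om_i$.

Suppose that $t<2\om_3$. Rescale so that $\om_3=1$ and $t=1+s$, where $\om_1+\om_2\le s<1$. Every counted point has $x_3=1$. With $J=\lfloor s/\om_2\rfloor$ we get
\[
2\om_1\om_2N_\om(t)\le2\om_2\sum_{j=1}^J(s-j\om_2)=2J\om_2\Big(s-\frac{\om_2}2\Big)-(J\om_2)^2\le\Big(s-\frac{\om_2}2\Big)^2.
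\]
Put $v=(\om_1+\om_2)/s\in(0,1]$, so that $\om_2\ge vs/2$. It is enough to check that
\[
3s(1-v/4)^2<(1+s)(1+s-vs).
\]
The left-hand side is convex in $v$ and the right-hand side is affine. At $v=0$ and $v=1$ the inequality reads $3s<(1+s)^2$ and $27s/16<1+s$, and both are true. Thus \eqref{eq:product} holds strictly in this case.

Now let $n\ge4$. For any $s\ge\sigma_n$, Proposition~\ref{prop:ratio} with $h=\om_1$, the recursion \eqref{eq:rec} and the induction hypothesis give
\begin{equation}\label{eq:step}
U_\om(s)-U_\om(s-\om_1)\ge\frac{n\om_1}sU_\om(s)=n\om_1U_{\om'}(s-\om_1)\ge n!\,\om_1\cdots\om_n\,N_{\om'}(s-\om_1).
\end{equation}
Let $J$ be the largest integer with $t-(J-1)\om_1\ge\sigma_n$. Sorting the points by their first coordinate yields $N_\om(t)=\sum_{j=1}^JN_{\om'}(t-j\om_1)$. Summing \eqref{eq:step} over $s=t-(j-1)\om_1$ for $1\le j\le J$, we obtain
\[
n!\,\om_1\cdots\om_n\,N_\om(t)\le U_\om(t)-U_\om(t-J\om_1).
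\]
Finally, $U_\om(t-J\om_1)\ge0$ because $t-J\om_1\ge\sigma_n-\om_1$.
\end{proof}

\section{The number-theoretic conjecture}\label{sec:nt}

In this section $n\ge4$, $k:=n-3$ and $i^*:=n+1-i$. We assume that $P>0$, which means $\sigma_n\le1$. By Theorem~\ref{th:product},
\begin{equation}\label{eq:Phi}
\mu-n!\,P\ge\Phi:=\mu-a_1\cdots a_n\,U_\om(1).
\end{equation}
To estimate $\Phi$, introduce the quantities
\[
u_j=\frac{\sigma_j}{1-\om_{j+1}}\quad(1\le j<k),\qquad u_k=\frac{\sigma_k}{1-\om_n},\qquad
u_{k+1}=\frac{\sigma_k+\om_{n-2}\om_{n-1}}{(1-\om_{n-2})(1-\om_{n-1})}.
\]
The numerators of the fractions $1-u_j$ are $1-\sigma_2,\dots,1-\sigma_k$, then $1-\sigma_k-\om_n$, and finally $1-\sigma_{n-1}$. Hence $0<u_j<1$ for all $j$, and
\begin{equation}\label{eq:Phiu}
\Phi=\mu\Big(1-\prod_{j=1}^{k+1}(1-u_j)\Big).
\end{equation}

Small values of $\nu$ are covered by a bound that does not depend on the weights.

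\begin{proposition}\label{prop:small}
For every real $1<\nu\le n-1$ we have $\Phi>(n-2)^n\ge p(\nu)$.
\end{proposition}

\begin{proof}
Put $y=k/\sigma_k$ and $v=1-\sigma_k=(y-k)/y$. Since the weights are ordered, $y\ge n$. By \eqref{eq:Phiu},
\[
\Phi\ge\mu u_{k+1}>\sigma_k\cdot a_{n-2}a_{n-1}(a_n-1)\prod_{i\le k}(a_i-1).
\]
The weights $\om_1,\dots,\om_k$ are at most $1/4$, and $\log(1/x-1)$ is convex on $(0,1/2]$. Thus the last product is at least $(y-1)^k$. Moreover, $\om_{n-2}+\om_{n-1}\le v-\om_n$ and $1-\om_n\ge(v-\om_n)/v$, so
\[
a_{n-2}a_{n-1}(a_n-1)\ge\frac4{v\,\om_n(v-\om_n)}\ge\frac{16}{v^3}.
\]
Altogether,
\[
\Phi>\frac{16k\,y^2(y-1)^k}{(y-k)^3}.
\]
For $k=1$ this exceeds $16=(n-2)^n$. For $k\ge2$, the function $(y-1)^{k+2}/(y-k)^3$ is increasing for $y\ge k+3$. Therefore
\[
\Phi>\frac{16k}{27}(k+2)^{k+2}=\frac{16k}{27(k+1)}\Big(1+\frac1{k+1}\Big)^{k+2}(k+1)^{k+3}>\frac{32e}{81}(n-2)^n>(n-2)^n.
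\]

For the second inequality, note that $|\fall{\nu}|\le(n-1)!\min\{1,n-1-\nu\}$ on $[1,n-1]$. So $p(\nu)\le(n-3)^n+(n-1)!$ for $\nu\le n-2$. On $[n-2,n-1]$, $p(\nu)$ is bounded by the convex function $(\nu-1)^n+(n-1)!\,(n-1-\nu)$, whose values at the endpoints are $(n-3)^n+(n-1)!$ and $(n-2)^n$. It remains to observe that
\[
(n-1)!\le(n/2)^{n-1}\le(n-2)^{n-1}\le(n-2)^n-(n-3)^n.\qedhere
\]
\end{proof}

The next statement is formulated so as to serve both conjectures of Yau.

\begin{proposition}\label{prop:large}
Let $\nu>n-1$ be a real number such that
\begin{equation}\label{eq:H}
\om_i+(\nu-1)\,\om_{i^*}\le1\qquad\text{for }i=1,\dots,n.
\end{equation}
Assume that $\nu=a_n$ or $\nu\ge4$. Then $\Phi\ge p(\nu)$, and the inequality is strict unless all the weights equal $1/\nu$.
\end{proposition}

\begin{proof}
Write $m=\nu-1$. When all the weights equal $1/\nu$, the quantities $u_j$ take the values
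\[
u_j^0=\frac jm\quad(1\le j\le k),\qquad u_{k+1}^0=\frac{k\nu+1}{m^2}.
\]
These lie in $(0,1)$ because $\nu>n-1$, and
\begin{equation}\label{eq:pnu}
p(\nu)=m^n\Big(1-\prod_{j=1}^{k+1}(1-u_j^0)\Big).
\end{equation}
Set $T_j=\mu u_j$ and $T_j^0=m^nu_j^0$. We claim that
\begin{equation}\label{eq:claim}
T_j\ge T_j^0\quad(2\le j\le k+1),\qquad\text{and}\qquad
\begin{cases}T_1\ge T_1^0&\text{if }n=4,\\ T_1+T_2\ge T_1^0+T_2^0&\text{if }n\ge5.\end{cases}
\end{equation}

We first reduce the claim to extremal weights. After expanding the numerator of $u_j$, each $T_j$ is a sum of products of factors of the forms $1-\om_i$, $a_i$ and $a_i-1$. Hence $T_j$ is non-increasing in each weight on $(0,1)^n$, and in proving \eqref{eq:claim} we are free to increase the weights.

For $i\le(n+1)/2$, define $\eps_i$ by $\min\{a_{i^*},\nu\}=\nu-\eps_i$. By \eqref{eq:H} we have $1>\eps_1\ge\eps_2\ge\dots\ge0$ and $\om_i\le1/\nu$; in particular, $\eps_i=0$ if $i=i^*$. Thus no weight decreases, and their order is preserved, if we replace them by
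\[
\om_{i^*}=\frac1{\nu-\eps_i},\qquad\om_i=1-m\,\om_{i^*}=\frac{1-\eps_i}{\nu-\eps_i}\qquad\Big(i\le\frac{n+1}2\Big).
\]
We work with these new weights until \eqref{eq:claim} is proved.

If $\eps_1=0$, all of them equal $1/\nu$ and $T_j=T_j^0$. So let $\eps:=\eps_1>0$. Then $\nu$ differs from the original $a_n$, and therefore $m\ge3$. The numbers $A_i:=(a_i-1)/m$ satisfy
\[
A_i=\frac1{1-\eps_i},\qquad A_{i^*}=1-\frac{\eps_i}m,\qquad A_iA_{i^*}\ge1\qquad\Big(i\le\frac{n+1}2\Big).
\]
We also record that
\begin{equation}\label{eq:A}
\nu A_1A_n\om_1=1-\frac{\eps}{m(\nu-\eps)}\ge1-\frac\eps{m^2}.
\end{equation}

Let $n=4$. Since $1-\om_1=m\om_4$, we have $T_1=m^3A_2A_3\ge m^3=T_1^0$. Next, $a_2a_3=(\nu-\eps_2)^2/(1-\eps_2)\ge\nu^2$. By \eqref{eq:A},
\[
\frac{T_2}{m^2}=A_1A_4(\om_1a_2a_3+1)\ge\nu\Big(1-\frac\eps{m^2}\Big)+1+\eps\Big(1-\frac1m\Big)\ge\nu+1=\frac{T_2^0}{m^2},
\]
where the last inequality uses $m^2-2m-1>0$.

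Let $n\ge5$, and put $Y_i=\mu\om_i/\big(m^{n-1}(1-\om_2)\big)$ for $i=1,2$. Then
\[
Y_2=\prod_{i\ne2}A_i\ge A_1A_{n-1}A_n\ge\frac{1-2\eps/m}{1-\eps}\ge1+\eps\Big(1-\frac2m\Big).
\]
Also $A_{n-1}a_2=\nu(1-\eps_2/m)(1-\eps_2/\nu)/(1-\eps_2)\ge\nu$, so \eqref{eq:A} gives
\[
Y_1=Y_2\,\om_1a_2\ge(A_1A_n\om_1)(A_{n-1}a_2)\ge1-\frac\eps{m^2}.
\]
As $m\ge3$, it follows that $2Y_1+Y_2\ge3$, and that $Y_1+(j-1)Y_2\ge j$ for $j\ge2$. For $1\le j\le k$, the ordering of the weights yields
\[
T_j\ge\frac{\mu\sigma_j}{1-\om_2}\ge m^{n-1}\big(Y_1+(j-1)Y_2\big),\qquad\text{while}\qquad T_j^0=jm^{n-1}.
\]
This proves every part of \eqref{eq:claim} except the one with $j=k+1$. For that, note that $n\ge5$ implies $\om_{n-2},\om_{n-1}\ge1/\nu$, and so $A_{n-2},A_{n-1}\le1$. Using $k\ge2$ and $\prod_iA_i\ge1$, we get
\[
T_{k+1}\ge\frac\nu m\cdot\frac{\mu\sigma_k}{1-\om_2}+m^{n-2}\prod_{i\ne n-2,\,n-1}A_i\ge m^{n-2}(k\nu+1)=T_{k+1}^0.
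\]
The claim is established.

We return to the original weights. By \eqref{eq:H},
\[
\theta:=\frac{m^n}\mu=\prod_{i=1}^n\frac{m\,\om_{i^*}}{1-\om_i}\le1.
\]
Dividing \eqref{eq:claim} by $\mu$ shows that
\begin{equation}\label{eq:g}
\prod_{j=1}^{k+1}(1-u_j)\le g(\theta),\qquad\text{where}\quad g(x):=\prod_{j=1}^{k+1}(1-xu_j^0).
\end{equation}
Indeed, this holds factor by factor unless $n\ge5$ and $\delta:=\theta u_1^0-u_1>0$. In that case $u_2\ge\theta u_2^0+\delta$, and since $u_1^0<u_2^0$,
\[
(1-u_1)(1-u_2)\le(1-\theta u_1^0+\delta)(1-\theta u_2^0-\delta)\le(1-\theta u_1^0)(1-\theta u_2^0).
\]

The function $g$ is a product of at least two positive, decreasing affine functions on $[0,1]$, so it is strictly convex there, and $g(0)=1$. By \eqref{eq:Phiu}, \eqref{eq:g} and \eqref{eq:pnu},
\[
\Phi\ge\mu\big(1-g(\theta)\big)\ge\mu\theta\big(1-g(1)\big)=p(\nu),
\]
and the inequality is strict if $\theta<1$. If $\theta=1$, then \eqref{eq:H} is an equality for each $i$. Subtracting the equations for $i$ and $i^*$ gives $(\nu-2)(\om_i-\om_{i^*})=0$, so every weight equals $1/\nu$.
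\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nt}]
For $n=3$ we have $p(a_3)=a_3-1$. The statement is then Theorem~\ref{th:XY} if $a_3\ge2$. If $a_3<2$, it is the strict inequality obtained in the proof of Theorem~\ref{th:product}.

Let $n\ge4$. If $a_n\le n-1$, then \eqref{eq:Phi} and Proposition~\ref{prop:small} give \eqref{eq:nt} with strict inequality. If $a_n>n-1$, then $\nu=a_n$ satisfies \eqref{eq:H}, because every weight is at most $1/\nu$. Proposition~\ref{prop:large} gives \eqref{eq:nt}, and the inequality is strict unless all the $a_i$ have a common value $a$.

In that last case $a\ge n$, and \eqref{eq:nt} reads $\fall{\lfloor a\rfloor}\le\fall{a}$. This is an equality exactly when $a$ is an integer.
\end{proof}

\section{Consequences for weighted homogeneous singularities}\label{sec:sing}

It remains to see that the multiplicity of an isolated singularity satisfies \eqref{eq:H}. The restriction to coordinate subspaces used below is a standard device. The resulting bound $\mu\ge(\nu-1)^n$ and its equality case are known, see Yau and Zuo~\cite{YZu}.

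\begin{proof}[Proof of Theorem~\ref{th:geo}]
Fix $i$, and let $L$ be the $i$-dimensional coordinate subspace of the variables $z_{i^*},\dots,z_n$. The partial derivatives of $f$ vanish at the origin, and this common zero is isolated. Hence at least $i$ of them do not vanish identically on $L$. One of these is $\partial f/\partial z_h$ with $h\ge i$.

This derivative contains a monomial in $z_{i^*},\dots,z_n$. The monomial has degree at least $\nu-1$ and weighted degree $1-\om_h$. Therefore
\[
1-\om_i\ge1-\om_h\ge(\nu-1)\,\om_{i^*},
\]
which is \eqref{eq:H}.

Suppose that $p_g>0$; by \eqref{eq:pg}, the results of Section~\ref{sec:nt} apply. If $\nu\le n-1$, then \eqref{eq:Phi} and Proposition~\ref{prop:small} give \eqref{eq:geo} with strict inequality. Otherwise $\nu\ge n\ge4$, and \eqref{eq:geo} follows from Proposition~\ref{prop:large}. Equality forces all the weights to coincide, so $f$ is homogeneous.

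Suppose that $p_g=0$. Multiplying the inequalities $1-\om_i\ge(\nu-1)\om_{i^*}$ gives $\mu\ge(\nu-1)^n$. Since $\nu$ is a positive integer, $\fall{\nu}\ge0$, and so $\mu\ge p(\nu)$. In case of equality, \eqref{eq:H} is an equality for all $i$, whence $(\nu-2)(\om_i-\om_{i^*})=0$. If $\nu\ge3$, all the weights coincide. If $\nu=2$, then $\mu=1$, and the Morse lemma transforms $f$ into a quadratic form.

Conversely, $\mu$, $p_g$ and $\nu$ do not depend on the coordinates. For a homogeneous polynomial we have $\mu=(\nu-1)^n$ and $n!\,p_g=\fall{\nu}$, so equality holds in \eqref{eq:geo}.
\end{proof}

\section{The GLY estimate for large simplices}\label{sec:gly}

\begin{proof}[Proof of Theorem~\ref{th:gly}]
Let $t=a_n$ and multiply the weights by $t$, so that $\om_n=1$. Put
\[
\eta=1-\om_1,\qquad L=n!\,\om_1\cdots\om_nN_\om(t).
\]
By homogeneity, \eqref{eq:gly} becomes $L\le F_\om(t)$. If $\eta=0$, this reads $\fall{\lfloor t\rfloor}\le\fall{t}$, which settles that case together with its equality statement. We show that $L<F_\om(t)$ whenever $\eta>0$ and $t$ is large. All constants below are positive and depend only on $n$.

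For $x'=(x_2,\dots,x_n)\in\Z_{>0}^{n-1}$, put $G(x')=(t-\langle\om',x'\rangle)/\om_1$. Let $R$ be the sum of the fractional parts $\{G(x')\}$ over all $x'$ with $G(x')\ge0$. Then
\[
\om_1N_\om(t)=\sum_{x'}\big(t-\langle\om',x'\rangle\big)_+-\om_1R.
\]
For $d\ge1$ and $h>0$, the midpoint inequality for convex functions gives
\[
(d+1)h\sum_{j\ge1}(s-jh)_+^d\le(s-h/2)_+^{d+1}.
\]
Applying this successively with $h=\om_2,\dots,\om_n$, we find that
\[
L\le\Big(t-\frac{\sigma_n-\om_1}2\Big)^n-n!\,\om_1\cdots\om_nR.
\]
Compare the two leading coefficients with those of $F_\om$. Since $\sigma_n-n\om_1\ge\eta$,
\begin{equation}\label{eq:gap}
F_\om(t)-L\ge\frac\eta2\,t^{n-1}+n!\,\om_1\cdots\om_nR-C_1t^{n-2}.
\end{equation}
This is positive if $\eta>K/t$, where $K=2C_1$.

Assume from now on that $\eta\le K/t$; for large $t$ this gives $\om_1\ge1/2$. Let $\alpha=\eta/\om_1$ and $b=\lfloor t/(4K+2n)\rfloor$, so that $b\alpha\le1/2$. Pair each $x'\in\{1,\dots,b\}^{n-1}$ with the point obtained by adding $b$ to its last coordinate. These pairs are disjoint, and $G$ is positive at all their points. Within a pair, the values of $G$ differ by $b+b\alpha$, so one of the two fractional parts is at least $b\alpha$. Hence $R\ge b^n\eta$. Consequently, \eqref{eq:gap} is positive if $\eta>K'/t^2$ for a suitable constant $K'$.

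It remains to treat $0<\eta\le K'/t^2$. Let $M=\lfloor t/\om_1\rfloor$. Then $|M-t|\le1$ and $M-t\le M\eta$, and every counted point satisfies $x_1+\dots+x_n\le M$. Since $F_\om(t)=\fall{t}$ when all the weights are $1$,
\begin{equation}\label{eq:Flow}
F_\om(t)\ge\fall{t}-C_2\eta M^{n-1}\ge\fall{M}-nM^{n-1}(M-t)_+-C_2\eta M^{n-1}.
\end{equation}

If $M-t\le M\eta/(4n)$, we combine \eqref{eq:Flow} with $L\le(1-\eta)\fall{M}$ to get
\[
F_\om(t)-L\ge\eta\Big(\fall{M}-\frac{M^n}4-C_2M^{n-1}\Big)>0.
\]
If $M-t>M\eta/(4n)$, consider the positive lattice points with $x_1+\dots+x_n=M$ and $M-x_n\le M/(4n)$. They satisfy $\langle\om,x\rangle\ge M-\eta(M-x_n)>t$, so none of them is counted. Their number is $\binom{\lfloor M/(4n)\rfloor}{n-1}$, and therefore $L\le\fall{M}-cM^{n-1}$. On the other hand, \eqref{eq:Flow} and $\eta\le K'/t^2$ give $F_\om(t)\ge\fall{M}-C_3M^{n-2}$. Thus $L<F_\om(t)$ for large $t$ in this case too.
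\end{proof}

\end{document}
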